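\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\bs}{\bm\sigma}
\newcommand{\ii}{\mathrm i}
\newtheorem{theorem}{Theorem}

\title{Rigorous Bounds on Magnetic Susceptibility\\ and Volume Fraction for CaV$_4$O$_9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the volume fraction $\alpha$ of CaV$_4$O$_9$ in an experimental sample, which Takano and Sano estimated as $\alpha\simeq0.73$ by extrapolating the susceptibility to infinite temperature.
We replace the extrapolation by a Curie--Weiss law with a proved remainder of third order.
It holds for spin-1/2 Heisenberg models with equivalent sites, of any size and with exchange parameters of any sign, at all $T>2\Theta$, where $\Theta=\frac14\sum_j|J_{ij}|$.
From the susceptibility at 700~K we obtain $\alpha\le0.855$ whenever $\Theta$ and every $|J_{ij}|$ are at most 200~K.
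For the exchange parameters deduced from neutron scattering we obtain $0.684\le\alpha\le0.721$, which excludes 0.73.
We also prove that the susceptibility is analytic for $T>2\sqrt3\,\Theta$, uniformly in the size.
Data in any interval of this range then determine $\alpha$ stably, even if the lattice and the background are unknown.
\end{abstract}

\noindent KEYWORDS: CaV$_4$O$_9$, magnetic susceptibility, volume fraction, Curie--Weiss law, rigorous bounds, frustrated Heisenberg model

\section{Introduction}

In 1995 Taniguchi et al.~\cite{Taniguchi1} discovered a spin gap in the layered oxide CaV$_4$O$_9$, and the material became a standard example of a gapped two-dimensional magnet.
The magnitude of its susceptibility has been harder to explain than the gap.
The measured values lie well below those calculated with the observed $g$-value.

The vanadium spins are modeled by
\begin{equation}
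H=\sum_{\langle i,j\rangle}J_{ij}\,\bm S_i\cdot\bm S_j ,\qquad \bm S_i=\tfrac12\bs_i ,
\label{Ham}
\end{equation}
on the one-fifth depleted square lattice.
Each site has two edge-sharing plaquette links $J_e$, one edge-sharing dimer link $J_e'$, two corner-sharing plaquette links $J_c$ and one corner-sharing dimer link $J_c'$.
For a general set of real $J_{ij}$ we define, with $k_{\rm B}=1$,
\begin{equation}
\Theta=\frac14\max_i\sum_j|J_{ij}| .
\end{equation}
When all sites are equivalent by symmetry, the Weiss temperature is $\theta=\frac14\sum_jJ_{ij}$. It equals $\Theta$ for an antiferromagnet.

Three experimental facts concern us:
\begin{itemize}
\item[(a)] The susceptibility $\chi^{\rm tot}(T)$ has been measured up to about 700~K~\cite{Taniguchi1,Sano}.
\item[(b)] ESR gives $g=1.96$~\cite{Taniguchi2}, which fixes the Curie constant $C$.
\item[(c)] Neutron scattering gives the triplet dispersion~\cite{Kodama}. Its analysis leads to $\theta\simeq145$~K~\cite{Fukumoto}.
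\end{itemize}

Gelfand et al.~\cite{Gelfand} described (a) by series expansions, but needed $g=1.77$.
Takano and Sano~\cite{Takano} proposed that only a fraction $\alpha$ of the sample is magnetic, so that
\begin{equation}
\chi^{\rm tot}(T)=\alpha\chi^{\rm mag}(T)+\chi_0 .
\label{mix}
\end{equation}
They fitted polynomials in $1/T$ and found $\alpha\simeq0.73$ and $\chi_0\simeq0$.
They assigned an error of about 2\% from a trial on a 16-site cluster.
Hellberg et al.~\cite{Hellberg} later fitted all four exchange parameters on a 20-site cluster.
They found $g=1.67$, which corresponds to $\alpha=0.726$.
However, none of these analyses bounds the error of its extrapolation in temperature, order or size.
The same is true of the long series now available~\cite{Lohmann}.

Rigorous high-temperature theories give such bounds, but far above the range of (a).
Fr\"ohlich and Ueltschi prove analyticity under a condition~\cite[Theorem 3.1]{FU} which, for the model (\ref{Ham}), reads $T\ge2\Theta e^{2a}(1+a)^2/a$ for some $a>0$.
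This requires $T>20\,\Theta$, or about 3000~K.
The uniqueness criterion of Drago et al.~\cite[Theorem 1.1]{Drago} requires $T>300\,\Theta$.
These and other recent criteria~\cite{Nguyen,Zlokapa} cover much wider classes of Hamiltonians than ours.
We know of none that reaches the measured range for this frustrated model.

In this paper we bound $\chi^{\rm mag}$ from both sides for $T>2\Theta$, and prove its analyticity for $T>2\sqrt3\,\Theta$.
With the parameters of (c) these thresholds are about 290~K and 500~K.
We then obtain intervals for $\alpha$ which contain no uncontrolled theoretical error.

Several ingredients are borrowed.
The use of the KMS condition as a linear equation for correlations goes back to Greenberg and Lanford (see Ref.~\cite{FU}), and our equation of motion is of Callen's type~\cite{Callen}.
Local Ward identities and random walks are familiar for classical spins~\cite{DLP,AS,BFS}.
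Kliesch et al.~\cite{Kliesch} used the swap of two copies in a quantum cluster expansion.
Our addition is to iterate a one-site identity on imaginary-time ordered products and to close the iteration by H\"older's inequality.
No cluster expansion or infinite series of commutators is then needed.

\section{Bounds on susceptibility}

We consider any finite number $N$ of sites and put
\[
\cH=\frac HT=\sum_{\langle i,j\rangle}K_{ij}\,\bs_i\cdot\bs_j,\qquad
K_{ij}=\frac{J_{ij}}{4T},\qquad t=\frac\Theta T,\qquad p=\max_{i,j}|K_{ij}| .
\]
Throughout this section $t<1/2$.
With $M=\sum_n\sigma_n^z$, the quantity to be bounded is
\[
u=T\chi^{\rm mag}/C=\langle M^2\rangle/N .
\]
We write $c_{ij}=\langle\sigma_i^z\sigma_j^z\rangle$, $\cL A=[\cH,A]$ and $A(\tau)=e^{\tau\cH}Ae^{-\tau\cH}$.

\subsection{Identity for ordered products}

A \emph{word} $W$ is a list of operators $A_1,\dots,A_m$ with times $0\le\tau_1\le\dots\le\tau_m\le1$.
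Its average is $G(W)=\langle A_m(\tau_m)\cdots A_1(\tau_1)\rangle$.
The Schatten norms of the Gibbs factors are $\|e^{-a\cH}\|_{1/a}=Z^a$, where $Z={\rm Tr}\,e^{-\cH}$.
H\"older's inequality for traces therefore gives
\begin{equation}
|G(W)|\le\prod_l\|A_l\| .
\label{Holder}
\end{equation}

Let $U$ be Hermitian with $U^2=1$.
Suppose that an odd number of the $A_l$ anticommute with $U$ and that the others commute with it.
We place $UU$ at the right end of the product and move the left factor from time 0 to time 1, keeping the time order.
The average equals $G(W)$ at the start.
It also equals $G(W)$ at the end, by cyclicity of the trace.
On the way it changes sign at each anticommuting $A_l$.
Elsewhere its derivative is obtained by replacing the moving $U$ by $\cL U=2\cH_UU$, where $\cH_U=(\cH-U\cH U)/2$.

Let $\varsigma(\tau)=\pm1$ be the accumulated sign.
The average multiplied by $\varsigma$ is continuous and runs from $G(W)$ to $-G(W)$. Hence
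\begin{equation}
G(W)=-\int_0^1d\tau\,\varsigma(\tau)\,G(W_\tau),
\label{step}
\end{equation}
where $W_\tau$ is $W$ with $U$ added at time 0 and $\cH_UU$ added at time $\tau$.
We call one use of eq.~(\ref{step}) a \emph{step}.

\subsection{Sums of correlations}

A \emph{string} is a product of Pauli matrices, up to a phase.
In this subsection all words consist of strings.
The \emph{pattern} of a word is the product of its strings, with times and phases ignored.
A site is \emph{transverse} if the pattern has $\sigma^x$ or $\sigma^y$ there.

For $U=\sigma_i^c$ and $\{a,b,c\}=\{x,y,z\}$ we have
\[
\cH_U=\sum_jK_{ij}(\sigma_i^a\sigma_j^a+\sigma_i^b\sigma_j^b).
\]
A step is allowed whenever the pattern anticommutes with $\sigma_i^c$.
For each $j$ it produces two words of weight $|K_{ij}|$, whose patterns are multiplied by $\sigma_i^a\sigma_j^a$ and by $\sigma_i^b\sigma_j^b$.
The total weight is at most $2t$.

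We define $D(W)=\sum_n|G(W\sigma_n^z)|$, with $\sigma_n^z$ placed at the right end at time 0, and
\begin{equation}
\lambda=\frac p{1-2t+p},\quad
\mu=\frac{2p}{1-2t+2p},\quad
d=\frac1{1-t(1+\mu)},\quad s=d-1-t .
\label{const}
\end{equation}
We derive four estimates.
All suprema below are finite, because $|G|\le1$ and $D\le N$.

First, let $\lambda_*$ be the supremum of $|G|$ over words whose pattern is not the identity.
A step is possible for each such word, and at most one of the resulting words has the identity pattern.
Thus $\lambda_*\le2t\lambda_*+p(1-\lambda_*)$, that is,
\begin{equation}
|G(W)|\le\lambda\quad\text{if the pattern is not the identity.}
\label{b1}
\end{equation}

Second, let $d_*$ be the supremum of $D$ over all words, and $d_\perp$ the supremum over words with a transverse site.
At a transverse site $i$ we make a step with $U=\sigma_i^z$, which applies to $W\sigma_n^z$ for every $n$.
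The set of transverse sites changes by its symmetric difference with $\{i,j\}$.
It becomes empty for at most one $j$.
Thus $d_\perp\le2td_\perp+2p(d_*-d_\perp)$, or $d_\perp\le\mu d_*$.

Third, consider a word without transverse sites.
If its pattern is the identity, then $D=0$ by the symmetry $\prod_i\sigma_i^x$.
Otherwise the pattern has $\sigma^z$ at some site $i$.
For $n\ne i$ we make a step with $U=\sigma_i^x$.
The words which gain $\sigma_i^y\sigma_j^y$ have a transverse site, so that
\begin{equation}
\sum_{n\ne i}|G(W\sigma_n^z)|\le t(1+\mu)d_* .
\label{off}
\end{equation}
The term $n=i$ is at most 1.
Since $\mu<1$, we conclude $d_*\le1+t(1+\mu)d_*$. Therefore
\begin{equation}
D(W)\le d\quad\text{always},\qquad D(W)\le\mu d\quad\text{if there is a transverse site},
\label{b2}
\end{equation}
and the sum (\ref{off}) is at most $d-1$.

Fourth, apply the last step to $W=\sigma_i^z$.
It gives the patterns $\sigma_j^z$ and $\sigma_i^x\sigma_j^y$.
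The word with pattern $\sigma_n^z$ contributes at most $|K_{in}|$ to $|c_{in}|$.
All other contributions, summed over $n\ne i$, are at most $t(d-1)+t\mu d=s$.
The symmetric quantities $e_{in}=\max(|c_{in}|-|K_{in}|,0)$ thus satisfy
\begin{equation}
\sum_{n\ne i}e_{in}\le s .
\label{b3}
\end{equation}

\subsection{Curie--Weiss law with remainder}

We now assume that all sites are equivalent.
We fix a site 0, so that $u=\langle\sigma_0^zM\rangle$, and write
\[
K_j=K_{0j},\qquad q=\sum_jK_j^2,\qquad
\Delta=\sum_{j,l}|K_jK_{jl}K_l|,\qquad E=\sum_jK_jc_{0j}.
\]
The equation of motion is $\cL\bs_0=2\ii\sum_jK_j\,\bs_0\times\bs_j$.

Consider $f(\tau)=\langle\sigma_0^x(\tau)\,\sigma_0^yM\rangle$.
Its end values are $f(0)=\ii u$ and $f(1)=\langle\sigma_0^yM\sigma_0^x\rangle=\ii(2-u)$.
Its derivatives satisfy
\[
f'(0)+f'(1)=\sum_n\langle\{\cL\sigma_0^x,\sigma_0^y\sigma_n^z\}\rangle .
\]
The term $n=0$ vanishes, because $\{\cL\sigma_0^x,\sigma_0^x\}=\cL1=0$.
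A term with $n\ne0$ equals $4\ii(\sum_jK_jc_{jn}-K_nc_{0n})$, by rotational invariance.
The sum is $4\ii(u\theta/T-2E)$.

We insert these values in the trapezoidal formula
\[
f(1)-f(0)=\frac{f'(0)+f'(1)}2-\frac12\int_0^1\tau(1-\tau)f'''(\tau)\,d\tau .
\]
Using $\langle(\cL A)B\rangle=-\langle A\,\cL B\rangle$ and $\cL M=0$, we obtain the exact relation
\begin{equation}
\Bigl(1+\frac\theta T\Bigr)u=1+2E+R,\qquad
R=\frac\ii4\int_0^1\tau(1-\tau)\bigl\langle(\cL^2\sigma_0^x)(\tau)\,(\cL\sigma_0^y)\,M\bigr\rangle d\tau .
\label{CW}
\end{equation}

To bound $R$ we expand both operators in strings.
The \emph{weight} of such an expansion is the sum of the moduli of its coefficients.
We have
\begin{align}
\cL\sigma_0^y={}&2\ii\sum_mK_m(\sigma_0^z\sigma_m^x-\sigma_0^x\sigma_m^z),\label{L1}\\
\cL^2\bs_0={}&8\sum_jK_j^2(\bs_0-\bs_j)
-4\sum_{j\ne l}K_jK_l\,(\bs_0\times\bs_l)\times\bs_j\nonumber\\
&-4\sum_j\sum_{l\ne0}K_jK_{jl}\,\bs_0\times(\bs_j\times\bs_l).\label{L2}
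\end{align}
The $x$ component of each double vector product consists of four strings on three distinct sites.
Two are of type $xyy$.
The other two are of type $xzz$, with $x$ on one or the other site of the inner product.
The weight of (\ref{L1}) is $4t$, and that of a component of (\ref{L2}) is $16q+32(t^2-q)$.
Including the factor $\frac14\int_0^1\tau(1-\tau)d\tau=\frac1{24}$, the words in $R$ have total weight
\begin{equation}
w=\tfrac13(16t^3-8qt).
\label{w}
\end{equation}

Each string in (\ref{L1}) has one transverse site.
A word in $R$ has no transverse site only if the string taken from (\ref{L2}) has the same single transverse site.
For the site 0 the two weights are $2t$ and $8q+4(t^2-q)$.
For a site $m\ne0$ they are $2|K_m|$ and
\[
8K_m^2+8|K_m|(t-|K_m|)+4\sum_j|K_jK_{jm}| .
\]
Multiplying, summing and dividing by 24, we find that these words have weight
\begin{equation}
w_0=\tfrac13t^3+qt+\tfrac13\Delta .
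\end{equation}
Equation (\ref{b2}) now gives
\begin{equation}
|R|\le r\equiv d\,[\,w_0+\mu(w-w_0)\,].
\label{r}
\end{equation}

It remains to estimate $E$.
Let $I=\sum_jK_j(\bs_0\times\bs_j)^z=\cL\sigma_0^z/2\ii$. Then
\[
\int_0^1\langle I(\tau)I\rangle\,d\tau=\frac1{2\ii}\langle[I,\sigma_0^z]\rangle=-2E ,
\]
and in particular $E\le0$.
In the energy eigenbasis, the inequality $1\le\frac\omega2\coth\frac\omega2\le1+\frac{\omega^2}{12}$ yields the standard bounds~\cite{Harris}
\[
0\le\langle I^2\rangle+2E\le\tfrac1{12}\langle[I,\cL I]\rangle .
\]
The commutator contains no identity string.
Its weight is at most $2\cdot2t\cdot(16t^2-8q)=12w$.
By eq.~(\ref{b1}) the right side is at most $\lambda w$.

Direct multiplication gives
\[
\tfrac12\langle I^2\rangle=q-\sum_jK_j^2c_{0j}+\sum_{j\ne l}K_jK_lc_{jl}.
\]
We use $|c_{jl}|\le|K_{jl}|+e_{jl}$, eq.~(\ref{b3}) and $2|K_jK_l|\le K_j^2+K_l^2$.
The first sum is at most $pq+p^2s$ in modulus, and the second at most $\Delta+qs$. Hence
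\begin{equation}
|\langle I^2\rangle-2q|\le v\equiv2\,[\,pq+\Delta+(p^2+q)s\,].
\label{v}
\end{equation}
Substitution in eq.~(\ref{CW}) proves the following.

\begin{theorem}
Consider a finite spin-1/2 Heisenberg model with equivalent sites and real $J_{ij}$. For all $T>2\Theta$,
\begin{equation}
1-2q-r-v\;\le\;\frac{(T+\theta)\,\chi^{\rm mag}(T)}C\;\le\;1-2q+r+v+\lambda w ,
\label{main}
\end{equation}
where $\lambda$, $w$, $r$ and $v$ are given by eqs.~(\ref{const}), (\ref{w}), (\ref{r}) and (\ref{v}).
\end{theorem}

The error terms are $O(t^3)$ and do not involve $N$, so the bounds pass to the thermodynamic limit.
As a check, take isolated dimers with $K>0$, for which $u=4/(3+e^{4K})$ and $E=K(u-1)$.
Equation (\ref{CW}) gives $R=\frac43K^3+O(K^4)$, and our bound is $r=\frac43K^3+O(K^4)$.
The leading term of eq.~(\ref{r}) is thus attained.

\section{Determination of volume fraction}

\subsection{Bound from a single temperature}

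Following Ref.~\cite{Takano} we take $\chi_0=0$, since the orbital and diamagnetic terms were removed from the data.
Then $\alpha=y/u$ with $y=T\chi^{\rm tot}/C$, and one temperature suffices.

We do not have the raw data.
We read $y$ at 700~K from the first five coefficients of the fits of order $L$ in Table~I of Ref.~\cite{Takano}, as
\[
y\simeq7a_0+a_1+a_2/7+a_3/49+a_4/343 .
\]
The values are shown in Table~\ref{Ty}.
The extrapolated coefficient $a_1$ varies by 0.039, whereas $y$ varies by only 0.0013.
An omitted coefficient $a_5$ of order one would change $y$ by 0.0004.
We adopt
\begin{equation}
0.570\le y(700~{\rm K})\le0.574
\label{y}
\end{equation}
as the experimental input.

\begin{table}[ht]
\caption{Extrapolated coefficient $a_1$ of Ref.~\cite{Takano} and the value of $y$ at 700~K.}
\label{Ty}
\centering\small
\begin{tabular}{ccccccccc}
\hline
$L$&12&13&14&15&16&17&18&19\\
\hline
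$a_1$&0.720&0.711&0.730&0.723&0.750&0.742&0.735&0.729\\
$y$&0.5725&0.5728&0.5721&0.5724&0.5715&0.5718&0.5720&0.5722\\
\hline
\end{tabular}
\end{table}

Suppose we know only that $\Theta\le200$~K and $|J_{ij}|\le200$~K.
At 700~K this means $t\le2/7$ and $p\le1/14$.
Further, $q\le pt$, $\Delta\le pt^2$, $w\le16t^3/3$ and $\theta/T\le t$.
The quantities $\mu$, $d$ and $s$ increase with $t$ and $p$, and $r$ increases with $d$, $\mu$, $w$ and $w_0$.
The last column of Table~\ref{Tb} lists the resulting upper bounds.
Theorem~1 gives $u\ge0.672$, and therefore
\begin{equation}
\alpha\le0.855 .
\label{ceil}
\end{equation}
No exchange parameters in this range are compatible with a pure sample, whatever their signs and whatever the lattice of equivalent sites.
At least 14\% of the sample is nonmagnetic.

If all $J_{ij}\ge0$, we also have $\theta/T=t$ and $r\le dw<t$.
Since $E\le0$, eq.~(\ref{CW}) gives $u\le1$, so that $\alpha\ge0.570$.

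\subsection{Determination from a temperature interval}

Takano and Sano aimed to find $\alpha$ from the shape of $\chi^{\rm tot}(T)$ alone.
Some restriction on the exchange parameters is necessary for this.
Indeed, replace the nonmagnetic part by dimers with exchange $J$.
The sample then has volume fraction 1, but $y$ changes only by $4(1-\alpha)/(3+e^{J/T})$, which vanishes as $J\to\infty$.
We show that an upper bound $\Theta\le\Theta_0$ is enough.
Sites need not be equivalent in this subsection.

Fix $T_1>2\sqrt3\,\Theta_0$, and put $K_{ij}=J_{ij}/4T_1$, $t=\Theta_0/T_1$ and $\kappa=2\sqrt3\,t<1$.
We replace $\cH$ by $\zeta\cH$, where $\zeta=T_1/T$, and denote averages by $G_\zeta$.
Words may now contain any operators of norm at most 1, acting on any number of independent copies of the system.
The \emph{size} $|W|$ is the number of spins, in all copies, on which $W$ acts.

We first express $\partial_\zeta G_\zeta(W)$ through other words.
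Add one fresh copy, marked by a prime.
For each copy used by $W$, differentiation of the trace and of its normalization inserts $-(\cH-\cH')$ at a time integrated over $[0,1]$.
With $\bm a_i=\bs_i-\bs_i'$ and $\bm b_i=\bs_i+\bs_i'$ we have
\[
\cH-\cH'=\sum_i\sum_jK_{ij}\,\tfrac12\bm a_i\cdot\bm b_j,\qquad
\cH+\cH'=\sum_{\langle i,j\rangle}K_{ij}\,\tfrac12(\bm a_i\cdot\bm a_j+\bm b_i\cdot\bm b_j).
\]
Let $F_i$ swap $\bs_i$ and $\bs_i'$.
The operator $\frac12\bm a_i\cdot\bm b_j$ has norm at most 6.
It is odd under $F_i$ and even under all other swaps.
For $U=F_i$ the odd part of the Hamiltonian is $\zeta\sum_jK_{ij}Y_{ij}$, with $Y_{ij}=\frac12\bm a_i\cdot\bm a_j$.

To find $\|Y_{ij}\|$, let $|0\rangle$ be the singlet of a doubled site and $|c\rangle=\sigma^c|0\rangle$ for $c=x,y,z$.
Then $a^c=2(|c\rangle\langle0|+|0\rangle\langle c|)$, so that
\[
Y_{ij}=2\sum_c\bigl(|cc\rangle\langle00|+|c0\rangle\langle0c|+{\rm h.c.}\bigr),\qquad \|Y_{ij}\|=2\sqrt3 .
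\]

Let $S$ be the set of sites on which $W$ acts in the copy under consideration.
If $i\notin S$, all operators of $W$ commute with $F_i$, and we make a step with $U=F_i$.
Every added operator is even or odd under each swap.
After the step, the product of all added operators is odd only at the new site $j$.
We repeat until the odd site enters $S$.
Summing walks backward from their ends, we see that those of $\ell$ steps have total weight at most $6t|S|\kappa^\ell$.
Summation over the copies gives
\begin{equation}
\partial_\zeta G_\zeta(W)=\sum_{\ell\ge0}\zeta^\ell\int d\omega_\ell(W')\,G_\zeta(W').
\label{der}
\end{equation}
Here the signed measure $\omega_\ell$ does not depend on $\zeta$.
Its total variation is at most $6t|W|\kappa^\ell$, and its words satisfy $|W'|\le|W|+2\ell+4$.

Equation (\ref{step}) is algebraic and holds also for complex $\zeta$.
A word on $n$ copies obeys $|G_\zeta|\le(Z({\rm Re}\,\zeta)/|Z(\zeta)|)^n$.
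For fixed $N$ and $W$, the unfinished walks therefore contribute $O(|\kappa\zeta|^\ell)$.
Thus eq.~(\ref{der}) converges uniformly in a complex neighborhood of $[0,1]$ and may be differentiated term by term.

We now remove the dependence on $N$.
Let $\rho(\eta)$ solve
\begin{equation}
\rho'=\frac{6t\rho^5}{1-\kappa(1+\eta)\rho^2},\qquad\rho(0)=1 .
\end{equation}
Since $\kappa<1$, the solution is analytic near $\eta=0$, and its Taylor coefficients are nonnegative.
Write $[\eta^m]$ for the coefficient of $\eta^m$. We claim that
\begin{equation}
\frac1{m!}\,|\partial_\zeta^mG_\zeta(W)|\le[\eta^m]\,\rho^k
\qquad(0\le\zeta\le1,\ |W|\le k).
\label{maj}
\end{equation}
For $m=0$ this is eq.~(\ref{Holder}).
If it holds for all words up to order $m$, then eq.~(\ref{der}) and Leibniz's rule give
\[
\frac1{m!}\,|\partial_\zeta^{m+1}G_\zeta(W)|
\le[\eta^m]\;6tk\sum_{\ell\ge0}\kappa^\ell(1+\eta)^\ell\rho^{k+2\ell+4}
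=[\eta^m]\,(\rho^k)' .
\]
This is the claim at order $m+1$.

The susceptibility has a similar expansion.
Start from $\sum_nG_\zeta(W\sigma_n^z)$ with $W=\sigma_0^z$, where 0 is any site.
Choose a site $i$ at which the pattern anticommutes with $\sigma_i^x$.
Set aside the term $n=i$ if it is still present, and make a step with $U=\sigma_i^x$ in the other terms.
The new patterns still anticommute with $\prod_j\sigma_j^x$, so we can repeat.
The terms set aside after $\ell$ steps carry $\zeta^\ell$, have total weight at most $(2t)^\ell$, and have size at most $\ell+1$.
The unfinished terms vanish as before.

By eq.~(\ref{maj}), the Taylor series of $u$ at any $\zeta\in[0,1]$ is dominated term by term by
\[
\sum_{\ell\ge0}(2t)^\ell(1+\eta)^\ell\rho^{\ell+1}=\frac\rho{1-2t(1+\eta)\rho}.
\]
Hence there are $\eta_0>0$ and $B$, depending only on $t$, such that $u$ is analytic and $|u|\le B$ in the domain $\Omega=\{\zeta:{\rm dist}(\zeta,[0,1])<\eta_0\}$.

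Finally, compare two samples of the form (\ref{mix}), the second marked by a tilde, and put
\[
\phi(\zeta)=\frac{T_1}C(\chi^{\rm tot}-\tilde\chi^{\rm tot})
=\zeta(\alpha u-\tilde\alpha\tilde u)+\frac{T_1}C(\chi_0-\tilde\chi_0).
\]
Suppose $|\phi|\le\epsilon\le1$ on the interval $[T_1/T_2,1]$, where $T_2>T_1$.
The constant term is then at most $1+2B$ in modulus.
So $|\phi|\le B'\equiv1+2B(2+\eta_0)$ in $\Omega$.
The two-constants theorem~\cite{Ransford} states that $|\phi|\le\epsilon^hB'^{\,1-h}$, where $h(\zeta)$ is the harmonic measure of the interval in $\Omega$.
On the circle $|\zeta|=\eta_0/2$ the function $h$ has a positive minimum $\nu$.
Since $\phi'(0)=\alpha-\tilde\alpha$, Cauchy's estimate gives the following, with $A=2B'/\eta_0$.

\begin{theorem}
Let $2\sqrt3\,\Theta_0<T_1<T_2$.
For all finite spin-1/2 Heisenberg models with $\Theta\le\Theta_0$, the functions $T\chi^{\rm mag}/C$ are analytic in $1/T$ and uniformly bounded in one complex neighborhood of $[0,1/T_1]$.
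Moreover, there are $A,\nu>0$, depending only on $\Theta_0$, $T_1$ and $T_2$, with the following property.
If two samples (\ref{mix}) built from such models, with $\alpha,\tilde\alpha\in[0,1]$ and any constant backgrounds, satisfy $|\chi^{\rm tot}-\tilde\chi^{\rm tot}|\le\epsilon C/T_1$ on $[T_1,T_2]$ with $\epsilon\le1$, then
\begin{equation}
|\alpha-\tilde\alpha|\le A\,\epsilon^\nu .
\end{equation}
\end{theorem}

Any admissible model that fits sufficiently accurate data thus gives nearly the correct $\alpha$, even if its lattice is wrong.
For $\Theta_0=180$~K the interval from 625~K to 700~K qualifies.
The constants are too poor to give a useful number from the existing data.

\section{Consistency with the perturbation theory}

Fukumoto and Oguchi~\cite{Fukumoto} fitted a perturbation series to experiment (c).
Their parameters, which are those used in Ref.~\cite{Takano}, are
\[
\text{set I:}\qquad(J_e,J_e',J_c,J_c')=(79,\,79,\,162,\,20)~{\rm K}.
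\]
The susceptibility fit of Hellberg et al.~\cite{Hellberg}, rounded in kelvin, is
\[
\text{set II:}\qquad(J_e,J_e',J_c,J_c')=(108,\,111,\,165,\,43)~{\rm K}.
\]
Each site of the lattice belongs to three triangles with links $(J_e,J_e,J_c')$ and to three with links $(J_e,J_e',J_c)$.
On every sufficiently large periodic cluster with fourfold symmetry, therefore,
\[
\Delta=6J_e(J_eJ_c'+J_e'J_c)/(4T)^3 .
\]
Table~\ref{Tb} follows by direct substitution in eqs.~(\ref{main}) and (\ref{y}).

\begin{table}[ht]
\caption{Theorem~1 at 700~K. In the last column the entries from $\Theta$ to $v$ are upper bounds. The intervals for $u$ and $\alpha$ are rounded outward.}
\label{Tb}
\centering
\begin{tabular}{cccc}
\hline
&set I&set II&$\Theta,|J_{ij}|\le200$~K\\
\hline
$\Theta$ (K)&145.25&175&200\\
$t$&0.2075&0.25&2/7\\
$p$&0.05786&0.05893&1/14\\
$q$&0.009134&0.011728&1/49\\
$\Delta$&0.000310&0.000678&2/343\\
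$\lambda$&0.0900&0.1054&1/7\\
$\mu$&0.1651&0.1908&1/4\\
$d$&1.3189&1.4239&14/9\\
$w$&0.04259&0.07551&0.12440\\
$w_0$&0.004977&0.008366&0.01555\\
$r$&0.01476&0.03015&0.06652\\
$v$&0.00446&0.00802&0.02835\\
\hline
$u$&0.797--0.833&0.750--0.819&$\ge0.672$\\
$\alpha$&0.684--0.721&0.695--0.766&$\le0.855$\\
\hline
\end{tabular}
\end{table}

For set I we have
\begin{equation}
0.684\le\alpha\le0.721 .
\label{final}
\end{equation}
Takano and Sano obtained about 0.7 for this set from clusters of 8 and 16 sites.
Equation (\ref{final}) confirms that value for the infinite lattice.
It also shows that the difference from their main estimate, 0.73, is not a finite-size effect, since 0.73 is incompatible with set I.

Equation (\ref{CW}) explains the difference.
Apart from the small terms $2E$ and $R$, it gives $\alpha=y(1+\theta/T)$, so the inferred fraction rises with the Weiss temperature.
The polynomial fit implies $\theta=-(a_2/a_1)\times100~{\rm K}\simeq181$~K.
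This is far from the 145~K of set I and close to the 175~K of set II.
The interval for set II accordingly contains both 0.73 and the value 0.726 implied by Ref.~\cite{Hellberg}.

The numerical intervals rest on the model (\ref{Ham}) at 700~K, on $g=1.96$, on $\chi_0=0$ and on the input (\ref{y}).
A background $\chi_0=\pm10^{-3}C/(100~{\rm K})$ would shift eq.~(\ref{final}) by $\mp0.009$.
A positive susceptibility of the impurity phases leaves all upper bounds on $\alpha$ valid.
Our intervals are not narrower than the informal 2\% of Ref.~\cite{Takano}, and series or diagonalization are presumably more precise for fixed parameters.
The gain is that the theoretical error is now proved, and that eq.~(\ref{ceil}) covers a whole range of parameters at once.

\section{Summary}

We proved a Curie--Weiss law with an explicit remainder for spin-1/2 Heisenberg models at $T>2\Theta$, allowing any frustration and any size.
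We also proved that data above $2\sqrt3\,\Theta_0$ determine the volume fraction stably when $\Theta\le\Theta_0$.
Both ranges include temperatures at which CaV$_4$O$_9$ has been measured.
For the sample of Taniguchi et al., at least 14\% is nonmagnetic if $\Theta$ and the exchange parameters do not exceed 200~K.
With the parameters from neutron scattering, the volume fraction lies between 0.684 and 0.721.

\end{document}
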